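\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{On the Uniqueness of the Bogoliubov-Kubo-Mori Metric\\ without Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newenvironment{proof}{\noindent{\em Proof:} }{\hspace*{\fill}$\Box$\medskip}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\newcommand{\gB}{g^{\scriptscriptstyle B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\maketitle
\begin{abstract}
We show that duality of the $(+1)$ and $(-1)$ connections fixes the
Bogoliubov-Kubo-Mori metric up to a constant factor, with no monotonicity
assumption, for density matrices and for the bounded perturbations of a
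faithful normal state on any von Neumann algebra. In finite dimensions we
extend this to all $\alpha$-connections, and we find all the metrics with this
duality on every exponential or mixture family. On an irreducible exponential
family, uniqueness fails exactly when the family is a tensor product.
\end{abstract}

\section{Introduction}

Classical information geometry has a distinguished metric because, by
Chentsov's theorem \cite{Chentsov}, only the multiples of the Fisher metric
contract under Markov maps. For quantum states the corresponding condition,
monotonicity, is met by the infinite family of metrics classified by Petz
\cite{Petz}, and some other principle is needed to select one of them.

Grasselli and Streater \cite{GS} proposed the duality of the exponential and
mixture connections. They showed that a metric with this property on the
invertible density matrices is a constant {\em matrix} multiple of the
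Bogoliubov-Kubo-Mori ({\em BKM}) metric, and that it is a {\em scalar} multiple
if it is also monotone. Grasselli \cite{Grasselli} obtained the same two
statements for the $\pm\alpha$-connections and the Wigner-Yanase-Dyson
({\em WYD}) metrics on positive definite matrices, for $|\alpha|<1$.
Jen\v{c}ov\'a \cite{Jencova2} characterised the {\em WYD} metrics among the
monotone ones for $|\alpha|\leq3$, extending a result of Amari and Nagaoka
\cite{AN} for $\alpha=\pm1$. To reach uniqueness, each of these theorems assumes
that the metric is monotone, or at least that it is a quantum extension of the
Fisher metric. They also concern only the full manifold of a finite system,
and the case of submanifolds is left open in \cite{GS}.

We prove that duality needs no companion hypothesis. The connections are
recalled in \S2. In \S3 we show that any symmetric tensor for which the
$\pm1$-connections are dual, even on a small open set of states, is a constant
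multiple of the {\em BKM} metric, and we prove the analogue for every real
$\alpha$. We then answer the question on submanifolds for the two kinds of flat
submanifold. On a mixture family, uniqueness fails only through a direct sum
decomposition (\S4). On an exponential family it fails only through a
decomposition into non-interacting subsystems (\S5). This is the hardest of our
results. It rests on a theorem of Motzkin-Taussky type: if $\Tr e^{H+sA+tB}$ is
a function of $s$ times a function of $t$, then $B$ commutes with
$e^{iuH}Ae^{-iuH}$ for all $u$. Finally, in \S6 we extend the uniqueness of the
{\em BKM} metric to von Neumann algebras of any type.

\section{The Connections on States and on Submanifolds}

Let $\A$ be the real space of self-adjoint operators on a complex Hilbert space
$\mathcal{H}^N$ of dimension $N\geq2$, and $\A_0$ its subspace of traceless
operators. We write $\widehat\M$ for the positive definite operators and $\M$
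for those of unit trace. For $\alpha\in\R$ put
\[\ell_\alpha(\rho)=\frac{2}{1-\alpha}\rho^{\frac{1-\alpha}{2}}\quad(\alpha\neq1),
\qquad \ell_1(\rho)=\log\rho .\]
The $\alpha$-representation of a tangent vector $X$ is the directional
derivative $X^{(\alpha)}=\partial_X\ell_\alpha(\rho)$. In an eigenbasis of
$\rho$, its entries are those of $X^{(-1)}$ multiplied by divided differences of
$\ell_\alpha$, which are positive. Hence
\[g^\alpha(X,Y)=\Tr\left(X^{(\alpha)}Y^{(-\alpha)}\right)\]
is a real analytic Riemannian metric for every $\alpha$. This is the {\em WYD}
metric \cite{HP}, and $\gB=g^{\pm1}$ is the {\em BKM} metric. On a submanifold
of $\widehat\M$, the $\alpha$-connection is defined by
\begin{equation}
g^\alpha\left(\nabla^{(\alpha)}_XY,Z\right)=
\Tr\left(\left(\partial_XY^{(\alpha)}\right)Z^{(-\alpha)}\right)
\label{connection}
\end{equation}
for vector fields $X,Y,Z$ tangent to it. The cases $\alpha=1$ and $\alpha=-1$
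are the exponential and mixture connections.

On $\widehat\M$ this says that a field is parallel when its
$\alpha$-representation is constant. On $\M$ the tangent vectors are
characterised by $\Tr(\rho^{(1+\alpha)/2}Y^{(\alpha)})=0$. Using this relation
for $\pm\alpha$, and its derivative, we find
\begin{equation}
\left(\nabla^{(\alpha)}_XY\right)^{(\alpha)}=\partial_XY^{(\alpha)}
+\frac{1+\alpha}{2}\,g^\alpha(X,Y)\,\rho^{\frac{1-\alpha}{2}} .
\label{gauss}
\end{equation}
So we are projecting along $\rho^{(1-\alpha)/2}$, and these are the connections
of \cite{GS,Grasselli}. Differentiating (\ref{gauss}) again and taking the
tangential part gives the known curvature of $\M$ \cite{Jencova1},
\begin{equation}
R^{(\alpha)}(X,Y)Z=\frac{1-\alpha^2}{4}
\left(g^\alpha(Y,Z)X-g^\alpha(X,Z)Y\right).
\label{curvature}
\end{equation}
The $1$-representation identifies each $T_\rho\M$ with $\A/\R\one$. The
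$1$-parallel transport then becomes the identity, and $\gB_\rho$ becomes
\begin{equation}
\langle X,Y\rangle_\rho=\int_0^1\Tr\left(\rho^\lambda X\rho^{1-\lambda}Y\right)
d\lambda-\Tr(\rho X)\Tr(\rho Y).
\label{bkm}
\end{equation}

Now let $V\neq0$ be a subspace of $\A_0$. The {\em exponential family}
determined by $V$ and $H\in\A$ is
\[\mathcal{E}=\left\{e^{H+X-\Psi(X)\one}:X\in V\right\},\qquad
\Psi(X)=\log\Tr e^{H+X}.\]
Here $X$ is a $1$-affine coordinate, in which $\gB$ is the Hessian of $\Psi$ and
is given by (\ref{bkm}). The expectations $\Tr(\rho Y)$, $Y\in V$, provide
$-1$-affine coordinates.

The {\em mixture family} determined by $V$ and $\sigma\in\M$ is
$\mathcal{F}=(\sigma+V)\cap\M$. Here $X=\rho-\sigma$ is a $-1$-affine
coordinate, in which $\gB$ is the Hessian of $\Phi=\Tr(\rho\log\rho)$:
\begin{equation}
\gB_\rho(A,B)=\int_0^\infty\Tr(A_xB_x)\,dx,\qquad
A_x:=(\rho+x)^{-1/2}A(\rho+x)^{-1/2}.
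\label{bkm-mixture}
\end{equation}
The functions $\Tr(Y\log\rho)$, $Y\in V$, provide $1$-affine coordinates. Thus
on both kinds of family the $\pm1$-connections are flat, and can be described
without reference to a metric.

\section{Duality without Monotonicity}

By a {\em symmetric tensor} we mean any assignment of a symmetric bilinear form
to each tangent space. Neither positivity nor continuity is assumed. Two
connections $\nabla$ and $\nabla^*$ are dual for a symmetric tensor $g$ when
their parallel transports $\tau,\tau^*$ along each curve, from $\rho$ to $\rho'$
say, satisfy
\begin{equation}
g_{\rho'}(\tau Y,\tau^*Z)=g_\rho(Y,Z).
\label{duality}
\end{equation}
For smooth $g$ this is the usual condition
$Xg(Y,Z)=g(\nabla_XY,Z)+g(Y,\nabla^*_XZ)$ \cite{AN}. By (\ref{connection}) and
the Leibniz rule, $\nabla^{(\pm\alpha)}$ are dual for $g^\alpha$ on every
submanifold. The following lemma is an invariant form of the theorem on matrix
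multiples in \cite{GS}.

\begin{lemma}
Let $\nabla,\nabla^*$ be dual for a Riemannian metric $g_0$, and write a
symmetric tensor as $g(Y,Z)=g_0(TY,Z)$, with $T$ self-adjoint for $g_0$. Then
$\nabla,\nabla^*$ are dual for $g$ if and only if $T$ is $\nabla$-parallel, and
also if and only if $T$ is $\nabla^*$-parallel.
\label{parallel}
\end{lemma}
\begin{proof}
Duality for $g_0$ gives $g(\tau Y,\tau^*Z)=g_0(\tau^{-1}T\tau Y,Z)$, so
(\ref{duality}) means $T\tau=\tau T$. Since $g$ and $g_0$ are symmetric, the two
connections may be exchanged.
\end{proof}

The constant matrix $T$ must therefore be self-adjoint at all points at once.
This is already enough to make it a scalar.

\begin{theorem}
If $\nabla^{(1)}$ and $\nabla^{(-1)}$ are dual for a symmetric tensor $g$ on a
non-empty connected open subset of $\M$, then $g=c\,\gB$ for a constant $c$.
\label{unique}
\end{theorem}
\begin{proof}
By lemma~\ref{parallel}, $g_\rho(X,Y)=\langle TX,Y\rangle_\rho$ for a fixed
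linear map $T$ of $\A/\R\one$, and
\begin{equation}
\langle TX,Y\rangle_\rho=\langle X,TY\rangle_\rho
\label{symmetry}
\end{equation}
on the open set. By analyticity, (\ref{symmetry}) holds for all $\rho\in\M$.

We first show that every orthogonal projection $P_1\neq0,\one$ is an eigenvector
of $T$. Put $P_0=\one-P_1$, $n_i=\Tr P_i$ and $\varphi_i(Y)=\Tr(P_iY)/n_i$.
Consider the states $\rho=t_0P_0/n_0+t_1P_1/n_1$, where $t_0,t_1>0$ and
$t_0+t_1=1$. They commute with $P_1$, so
\begin{equation}
\langle P_1,Y\rangle_\rho=t_0t_1\left(\varphi_1(Y)-\varphi_0(Y)\right).
\label{classical}
\end{equation}
Write a representative of $TP_1$ as $W+aP_0+bP_1$, with
$\varphi_0(W)=\varphi_1(W)=0$. By (\ref{classical}), $W$ is orthogonal to $P_1$
and $P_0$ at each of these states. Hence
\[\langle W,W\rangle_\rho=\langle TP_1,W\rangle_\rho=\langle P_1,TW\rangle_\rho
=\kappa\,t_0t_1,\]
with $\kappa$ independent of $t_0,t_1$. Computing the left side from (\ref{bkm}),
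we obtain
\begin{equation}
\sum_{i,j=0}^1\int_0^1\frac{t_i^\lambda t_j^{1-\lambda}}{t_0t_1}\,
w_{ij}(\lambda)\,d\lambda=\kappa,
\label{blowup}
\end{equation}
where $w_{ij}(\lambda)=n_i^{-\lambda}n_j^{\lambda-1}\|P_iWP_j\|_2^2\geq0$ and
$\|\cdot\|_2$ is the Hilbert-Schmidt norm. For $0<\lambda<1$, the fraction in
(\ref{blowup}) tends to infinity as $t_0\to0$ if $i=j=1$, and as $t_1\to0$ in the
other three cases. By Fatou's lemma every $P_iWP_j$ vanishes. So $W=0$, and
$TP_1=(b-a)P_1$ in $\A/\R\one$.

Next let $Q_1,\ldots,Q_m$ be the spectral projections of a non-scalar $X\in\A$,
with $TQ_i=c_iQ_i$. In $\A/\R\one$, every linear relation between the $Q_i$ is a
multiple of $\sum Q_i=0$. Applying $T$ to this relation shows that the $c_i$ are
equal, so $X$ is an eigenvector. A linear map for which all non-zero vectors are
eigenvectors is a scalar.
\end{proof}

The other values of $\alpha$ behave in the same way, with one exception.

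\begin{theorem}
Let $\alpha\in\R$. Let $\mathcal{U}$ be a non-empty connected open subset of
$\M$, or, if $\alpha\neq0$, of $\widehat\M$. If $\nabla^{(\alpha)}$ and
$\nabla^{(-\alpha)}$ are dual for a symmetric tensor $g$ on $\mathcal{U}$, then
$g=c\,g^\alpha$ for a constant $c$.
\label{alpha}
\end{theorem}
\begin{proof}
Take $g_0=g^\alpha$ in lemma~\ref{parallel}. Since $T$ is parallel, it suffices
to show that it is a scalar at one point.

On $\M$ we may assume $\alpha\neq\pm1$, by theorem~\ref{unique}. A parallel $T$
commutes with the operators $R^{(\alpha)}(X,Y)$. By (\ref{curvature}) these span
all the skew-adjoint operators on the tangent space, so $T$ is a scalar.

On $\widehat\M$, $T$ is constant in the $\alpha$-representation. Its constant
extension is self-adjoint everywhere by analyticity, so we may assume
$\mathcal{U}=\widehat\M$. Being parallel for both connections, $T$ commutes with
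$\nabla^{(-\alpha)}_X-\nabla^{(\alpha)}_X$. At $\rho=\one$, where
$\ell_\alpha'=1$ and $\ell_\alpha''=-(1+\alpha)/2$, this operator is
$Y\mapsto\alpha X\circ Y$, with $X\circ Y=(XY+YX)/2$. Thus
$T(X\circ Y)=X\circ TY$. Taking $Y=\one$ gives $TX=X\circ C$, where $C=T\one$.
Taking $X=Y=P$, a projection, gives $P\circ C=P\circ(P\circ C)$. The
off-diagonal part of this equation is
$\frac12PC(\one-P)=\frac14PC(\one-P)$. So $C$ commutes with every projection,
and $T$ is a scalar.
\end{proof}

The exception is necessary. On $\widehat\M$, the connection $\nabla^{(0)}$ is
self-dual for every inner product which is constant in the $0$-representation.

\section{Splittings and Mixture Families}

Let $\mathcal{S}$ be an exponential or a mixture family, with its tangent spaces
identified with $V$ through the coordinate $X$ of \S2. We call a decomposition
$V=V_1\oplus\cdots\oplus V_k$ into non-zero subspaces a {\em splitting} if the
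$V_i$ are mutually $\gB$-orthogonal at every point of $\mathcal{S}$. As in
de Rham's theorem for the Levi-Civita connection \cite{deRham}, such
decompositions account for all the freedom in the metric.

We shall need a fourth derivative. On a mixture family, differentiating the
expression (\ref{bkm-mixture}) for $\gB(A,A)$ twice in the direction $B$ gives
\begin{equation}
\partial_A^2\partial_B^2\Phi=\int_0^\infty
\left(4\Tr(A_x^2B_x^2)+2\Tr(A_xB_xA_xB_x)\right)dx
\geq2\int_0^\infty\|A_xB_x\|_2^2\,dx,
\label{fourth}
\end{equation}
because $|\Tr(A_xB_xA_xB_x)|\leq\|A_xB_x\|_2^2=\Tr(A_x^2B_x^2)$.

\begin{theorem}
An exponential or mixture family $\mathcal{S}$ has a unique finest splitting
$V=V_1\oplus\cdots\oplus V_k$. The symmetric tensors on $\mathcal{S}$ for which
$\nabla^{(1)}$ and $\nabla^{(-1)}$ are dual are exactly
\[g(Y,Z)=\sum_{i=1}^kc_i\,\gB(Y_i,Z_i),\]
where the $c_i$ are constants and $Y_i,Z_i$ are the components of $Y,Z$ in $V_i$.
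\label{splitting}
\end{theorem}
\begin{proof}
By lemma~\ref{parallel}, these tensors correspond to the space $\mathcal{T}$ of
linear maps of $V$ which are $\gB$-self-adjoint at every point. Let $C$ be the
third derivative of the potential $\Psi$ or $\Phi$, a symmetric trilinear form.
Differentiating the self-adjointness relation shows that an element of
$\mathcal{T}$ can be moved from any argument of $C$ to any other. So for
$S,T\in\mathcal{T}$,
\begin{align*}
C(TSX,Y,Z)&=C(SX,TY,Z)=C(X,TY,SZ)\\
&=C(TX,Y,SZ)=C(STX,Y,Z).
\end{align*}
Thus $W=(TS-ST)X$ satisfies $C(W,W,W)=0$ at every point. On a mixture family,
(\ref{fourth}) with $A=B=W$ gives $W=0$. On an exponential family, $\Psi(sW)$ is
a polynomial of degree at most two in $s$. It is also $O(|s|)$, so $\gB(W,W)=0$
and again $W=0$.

The elements of $\mathcal{T}$ therefore commute, and so their products are
self-adjoint too. Hence $\mathcal{T}$ is a commutative unital algebra of
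diagonalisable maps, and is spanned by its minimal projections. Their ranges form
a splitting. It refines every other, since the projections of any splitting
belong to $\mathcal{T}$.
\end{proof}

Uniqueness up to a factor thus holds precisely when $k=1$. It remains to find
what a splitting means for the states themselves.

\begin{theorem}
For the mixture family $(\sigma+V)\cap\M$, a decomposition
$V=V_1\oplus\cdots\oplus V_k$ is a splitting if and only if there are mutually
orthogonal $\sigma$-invariant subspaces $\mathcal{K}_1,\ldots,\mathcal{K}_k$ of
$\mathcal{H}^N$ such that each operator in $V_i$ has its range in
$\mathcal{K}_i$.
\label{mixture}
\end{theorem}
\begin{proof}
Let $A\in V_i$ and $B\in V_j$, with $i\neq j$. If the subspaces exist, they
reduce every $\rho$ in the family, so $A_xB_x=0$ and (\ref{bkm-mixture})
vanishes. Conversely, for a splitting we have $\partial_A\partial_B\Phi=0$
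everywhere. By (\ref{fourth}) at $\rho=\sigma$, it follows that
$A(\sigma+x)^{-1}B=0$ for all $x>0$. These resolvents span all functions of
$\sigma$, so $A\sigma^nB=0$ for $n\geq0$. Take for $\mathcal{K}_i$ the span of
the ranges of $\sigma^nA$, for $n\geq0$ and $A\in V_i$.
\end{proof}

\section{Exponential Families and Tensor Products}

A splitting of an exponential family is a factorisation of its partition
function. For commuting observables this is the familiar criterion for
independence in terms of the Laplace transform. In general, the difficulty is to
prove that anything commutes. We use three classical tools. The first is in
\cite[Chapter II, \S6]{Kato}.

\begin{theorem}[Rellich]
If $A,H\in\A$, the eigenvalues of $A+uH$, counted with multiplicity, can be
enumerated by functions holomorphic near $u=0$ and real for real $u$.
\label{rellich}
\end{theorem}

The second goes back to Liouville, and the third comes from Henrici's resolvent
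estimate \cite{Henrici}. We include their short proofs.

\begin{lemma}
Let $f_1,\ldots,f_m$ be analytic algebraic functions on an interval, no two of
which differ by a constant. Then $e^{f_1},\ldots,e^{f_m}$ are linearly
independent.
\label{liouville}
\end{lemma}
\begin{proof}
The field $\mathbf{C}(x,f_1,\ldots,f_m)$ is closed under differentiation and is
the field of meromorphic functions on a compact Riemann surface. Suppose there is
a relation with coefficients in this field, and take a shortest one. Dividing by
one of its terms, we write it as $1+\sum r_ie^{h_i}=0$, with $r_i\neq0$ and $h_i$
non-constant elements of the field. Its derivative is shorter, hence trivial, so
$dh_i=-dr_i/r_i$. But $h_i$ has a pole, at which $dh_i$ has a pole of order at
least two, while $dr_i/r_i$ has only simple poles.
\end{proof}

\begin{lemma}
Let the spectrum of an $N\times N$ matrix $F$ be divided into two parts at
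distance at least $d>0$. The Riesz projection $P$ of either part satisfies
\[\|P\|\leq N\sum_{j=0}^{N-1}\left(\frac{2\|F-F^*\|_2}{d}\right)^j.\]
\label{henrici}
\end{lemma}
\begin{proof}
In a suitable orthonormal basis $F=D+U$, with $D$ diagonal and $U$ strictly upper
triangular. Then $U$ is also the strictly upper triangular part of $F-F^*$, so
$\|U\|\leq\|F-F^*\|_2$. We have
\[(z-F)^{-1}=\sum_{j=0}^{N-1}\left((z-D)^{-1}U\right)^j(z-D)^{-1}.\]
Integrate this over the boundary of the union of the discs of radius $d/2$
centred at the points of the chosen part. This contour has length at most
$\pi Nd$ and stays at distance at least $d/2$ from the whole spectrum.
\end{proof}

\begin{theorem}
Let $H,A,B\in\A$ and $Z(s,t)=\Tr e^{H+sA+tB}$. If
\[Z(s,t)Z(0,0)=Z(s,0)Z(0,t)\]
for all real $s,t$, then $B$ commutes with $e^{iuH}Ae^{-iuH}$ for all real $u$.
\label{factorisation}
\end{theorem}
\begin{proof}
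We may assume that $A$ is not a scalar. Let $\delta$ be the least distance
between its distinct eigenvalues, and put $F(s,t)=H+sA+tB$.

We begin by separating the variables in the eigenvalues of $F$. By
theorem~\ref{rellich}, for large $R$ and complex $|s|>R$, the eigenvalues of
$H+sA$ have the form
\[\mu_i(s)=a_is+m_i(1/s),\]
where the $a_i$ are the eigenvalues of $A$ and the $m_i$ are holomorphic on a
neighbourhood of the closed disc of radius $1/R$, and real on the real axis.
Likewise, the eigenvalues $\nu_j(t)$ of $H+tB$ are holomorphic for $|t|>R$ and
real for real $t$. Choose an open disc in $(R,\infty)^2$ on which the eigenvalues
$\lambda_k(s,t)$ of $F$ have constant multiplicities, and so are real analytic.
There the hypothesis reads
\[Z(0,0)\sum_ke^{\lambda_k(s,t)}=\sum_{i,j}e^{\mu_i(s)+\nu_j(t)}.\]
Group the exponents into classes modulo additive constants. On a generic line
segment in the disc the classes remain distinct, and all the exponents are
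algebraic functions. The coefficients on the left are positive, so by
lemma~\ref{liouville} the class of each $\lambda_k$ contains some $\mu_i+\nu_j$.
Relabel the $\mu_i$ and $\nu_j$, allowing repetitions, and absorb the real
constants into the latter. We obtain
\begin{equation}
\det\left(z-F(s,t)\right)=\prod_{k=1}^N\left(z-\mu_k(s)-\nu_k(t)\right).
\label{separated}
\end{equation}
By analytic continuation this holds for all complex $s,t$ with $|s|,|t|>R$.

Next we bound certain spectral projections of $F$, uniformly in $t$. Since $m_k$
is real on the real axis, $\im m_k(1/s)=O(|\im s|/|s|^2)$. After enlarging $R$ we
therefore have
\begin{equation}
\left|\im\left(\mu_k(s)+\nu_k(t)\right)-a_k\im s\right|\leq\frac{\delta}{4}|\im s|
\label{strips}
\end{equation}
for all complex $|s|>R$ and all {\em real} $t>R$. Fix such a $t$ and an
eigenvalue $a$ of $A$. Let $P_a(s,t)$ be the Riesz projection of $F(s,t)$ for the
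eigenvalues $\mu_k(s)+\nu_k(t)$ with $a_k=a$. It is defined and holomorphic in
$|s|>R$, outside the discrete set where two eigenvalues with different slopes
$a_k$ meet. For non-real $s$, (\ref{strips}) shows that the chosen eigenvalues are
at distance at least $\delta|\im s|/2$ from the others. Moreover
$F-F^*=2i(\im s)A$. The factor $\im s$ cancels in lemma~\ref{henrici}, which gives
\begin{equation}
\|P_a(s,t)\|\leq K:=N\sum_{j=0}^{N-1}\left(\frac{8\|A\|_2}{\delta}\right)^j.
\label{uniform}
\end{equation}
By continuity this bound holds wherever $P_a(\cdot,t)$ is defined. Its
singularities are thus removable, and (\ref{uniform}) holds on the whole of
$|s|>R$.

We now show that $P_a$ does not depend on $t$. For fixed $t$ and sufficiently
large $|s|$,
\[P_a(s,t)=\frac{1}{2\pi i}\oint_{|z-a|=\delta/2}
\left(z-A-\frac{H+tB}{s}\right)^{-1}dz=\sum_{n\geq0}C_n(t)s^{-n}.\]
The Neumann series shows that each $C_n(t)$ is a polynomial in $t$, and that
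$C_0$ is the spectral projection of $A$ for $a$. By (\ref{uniform}) and Cauchy's
inequalities, $\|C_n(t)\|\leq KR^n$ for all $t>R$. So each $C_n$ is constant, and
$P_a(s,t)=P_a(s)$.

It follows that $P_a(s)$ commutes with $H+sA+tB$ for all $t>R$, and hence with
both $B$ and $H+sA$. Let $\mathcal{P}$ be the algebra generated by all the
$P_a(s)$. It commutes with $B$. Being finite dimensional it is closed, so it
contains $A=\lim_{s\to\infty}\sum_aaP_a(s)$. Therefore
\[[H,P_a(s)]=-s[A,P_a(s)]\in\mathcal{P}.\]
The derivation $[H,\cdot\,]$ thus preserves $\mathcal{P}$, and so
$e^{iuH}Ae^{-iuH}\in\mathcal{P}$ for all $u$.
\end{proof}

When $H=0$, (\ref{separated}) says that the eigenvalues of $sA+tB$ are linear,
and the conclusion $AB=BA$ is then the theorem of Motzkin and Taussky \cite{MT}.
The idea of showing that a spectral projection is constant because it is bounded
and holomorphic comes from Kato's treatment of their work
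\cite[Chapter II, \S2]{Kato}.

We can now describe the splittings of an arbitrary exponential family.

\begin{theorem}
For the exponential family $\mathcal{E}$ determined by $V$ and $H$, a
decomposition $V=V_1\oplus\cdots\oplus V_k$ is a splitting if and only if the
following two conditions hold.
\begin{enumerate}
\item[(a)] There is a unitary identification
$\mathcal{H}^N=\bigoplus_z\mathcal{K}_{z,1}\otimes\cdots\otimes\mathcal{K}_{z,k}$
for which $H$ and all operators in $V$ are block diagonal. In each block $z$, $H$
is a sum of operators acting on single factors, and every $X\in V_i$ acts as an
operator $X_z$ on the $i$th factor alone.
\item[(b)] Writing the states of $\mathcal{E}$, as (a) allows, in the form
$\rho=\bigoplus_zp_z\,\rho_{z,1}\otimes\cdots\otimes\rho_{z,k}$, the conditional
means $z\mapsto\Tr(\rho_{z,i}X_z)$ and $z\mapsto\Tr(\rho_{z,j}Y_z)$ are
uncorrelated for the distribution $p$, whenever $\rho\in\mathcal{E}$, $X\in V_i$,
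$Y\in V_j$ and $i\neq j$.
\end{enumerate}
\label{exponential}
\end{theorem}
\begin{proof}
If (a) holds, then for $X\in V_i$ and $Y\in V_j$ with $i\neq j$,
\[\Tr\left(\rho^\lambda X\rho^{1-\lambda}Y\right)=
\sum_zp_z\Tr(\rho_{z,i}X_z)\Tr(\rho_{z,j}Y_z).\]
So $\langle X,Y\rangle_\rho$ is the covariance in (b). It remains to prove that
every splitting satisfies (a).

Let $\mathcal{B}_i$ be the unital $*$-algebra generated by the operators
$e^{iuH}Xe^{-iuH}$, for $X\in V_i$ and $u\in\R$. If $A\in V_i$ and $B\in V_j$ with
$i\neq j$, then $\partial_s\partial_t\Psi(sA+tB)=0$, so
theorem~\ref{factorisation} applies. Hence the algebras $\mathcal{B}_i$ commute
with one another.

Conjugation by $e^{iuH}$ permutes the minimal central projections of
$\mathcal{B}_i$, and by continuity it fixes them. Choose one of these projections
for each $i$ and form their product. The ranges of the non-zero products decompose
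$\mathcal{H}^N$, and they reduce $H$ and every $\mathcal{B}_i$. On each range the
$\mathcal{B}_i$ act as commuting full matrix algebras. So this range has the form
$\mathcal{K}_0\otimes\mathcal{K}_1\otimes\cdots\otimes\mathcal{K}_k$, with
$\mathcal{B}_i$ acting as the algebra of all operators on $\mathcal{K}_i$. The
derivation $[H,\cdot\,]$ preserves this algebra, and so agrees on it with
$[H_i,\cdot\,]$ for a self-adjoint $H_i$ on $\mathcal{K}_i$. Then $H-\sum_iH_i$
commutes with all the $\mathcal{B}_i$, and acts on $\mathcal{K}_0$ alone.
Decomposing $\mathcal{K}_0$ along an eigenbasis of this operator, and absorbing
the eigenvalues into $H_1$, gives (a).
\end{proof}

Call $\mathcal{E}$ {\em irreducible} if its states have no common invariant
subspace other than $0$ and $\mathcal{H}^N$. There is then only one block in (a),
and (b) is automatic. Splittings therefore correspond to factorisations
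\[\mathcal{E}=\mathcal{E}_1\otimes\cdots\otimes\mathcal{E}_k
=\{\rho_1\otimes\cdots\otimes\rho_k:\rho_i\in\mathcal{E}_i\}\]
into exponential families of positive dimension, relative to some tensor product
structure on $\mathcal{H}^N$. Theorem~\ref{splitting} now gives the following.

\begin{corollary}
Let $\mathcal{E}$ be an irreducible exponential family, and let
$\mathcal{E}_1\otimes\cdots\otimes\mathcal{E}_k$ be a factorisation of it with
$k$ maximal. The Riemannian metrics for which $\nabla^{(1)}$ and $\nabla^{(-1)}$
are dual are exactly the products $c_1\gB_1\oplus\cdots\oplus c_k\gB_k$ of
positive multiples of the BKM metrics of the factors. In particular, duality
determines the metric up to a constant if and only if $\mathcal{E}$ is not a
tensor product of two families of positive dimension. This is always so when $N$
is prime.
\label{irreducible}
\end{corollary}

For reducible families the blocks cannot be dispensed with. On two copies of
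$\mathbf{C}^2\otimes\mathbf{C}^2$, take $H=0$ and
\[V_1=\{(X\otimes\one)\oplus(-X\otimes\one)\},\qquad
V_2=\{(\one\otimes Y)\oplus(-\one\otimes Y)\},\]
with $X,Y$ traceless and self-adjoint. The partition function is
$8\cosh\|X\|\cosh\|Y\|$, so this is a splitting. Multiplying the three Pauli
matrices shows that the algebras generated by $V_1$ and by $V_2$ both contain
$\one\oplus(-\one)$. They therefore do not lie in different tensor factors.

\section{The Infinite Dimensional Case}

Let $\N$ be a von Neumann algebra with a faithful normal state $\varphi$. We take
$\N$ in standard form, with modular conjugation $J$, and now let $\A$ denote its
self-adjoint part. A faithful normal state $\psi$ has a vector $\xi_\psi$ in the
natural cone and a modular operator $\Delta_\psi$. The subspace $\N\xi_\psi$ is a
core for $\Delta_\psi^{1/2}$, and $\Delta_\psi^{1/2}X\xi_\psi=JX^*\xi_\psi$. The
{\em BKM} inner product on the Banach space $\A/\R\one$ is
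\[\langle X,Y\rangle_\psi=\int_0^1\left(\Delta_\psi^{\lambda/2}X\xi_\psi,
\Delta_\psi^{\lambda/2}Y\xi_\psi\right)d\lambda-\psi(X)\psi(Y),\]
and it satisfies $\langle X,X\rangle_\psi\leq\|X\|^2$. We use the following facts
from \cite{Araki1,Araki2}; see also \cite[Chapter 12]{OP} and \cite{Naudts}.

\begin{theorem}[Araki]
For $h\in\A$, the vector $\exp\left(\frac12(\log\Delta_\varphi+h)\right)\xi_\varphi$
is well defined and, after normalisation, gives a faithful normal state
$\omega_h$, which determines $h$ modulo $\R\one$. Moreover:
\begin{enumerate}
\item[(i)] $\frac{d}{ds}\omega_{h+sY}(X)|_{s=0}=\langle X,Y\rangle_{\omega_h}$
for $X,Y\in\A$;
\item[(ii)] every normal state $\psi$ with
$\varepsilon\varphi\leq\psi\leq\varepsilon^{-1}\varphi$ for some $\varepsilon>0$
is of the form $\omega_h$;
\item[(iii)] $\|\xi_\psi-\xi_\omega\|^2\leq\|\psi-\omega\|$ for all normal states
$\psi,\omega$.
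\end{enumerate}
\label{araki}
\end{theorem}

Our manifold is $\M_\varphi=\{\omega_h:h\in\A\}$. Its tangent spaces are
identified with $\A/\R\one$, and the $1$-parallel transport is the identity. By
(i), the $-1$-representation of $Y$ at $\omega$ is the normal functional
$Y^{(-1)}_\omega=\langle\,\cdot\,,Y\rangle_\omega$, and the mixture structure is
that of the predual $\N_*$.

Condition (\ref{duality}) says that, for fixed $X$, the number $g_\omega(X,Y)$ is
one and the same linear function of $Y^{(-1)}_\omega$ at all points. The
continuous linear functions on $\N_*$ are the elements of $\N$. We therefore say
that the $\pm1$-connections are {\em dual} for a symmetric tensor $g$ on
$\M_\varphi$ if for each $X\in\A$ there is an $X'\in\A$ with
\begin{equation}
g_\omega(X,Y)=Y^{(-1)}_\omega(X')\qquad
\mbox{for all }\omega\in\M_\varphi,\ Y\in\A.
\label{duality-infinite}
\end{equation}
In finite dimensions this is equivalent to (\ref{duality}).

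\begin{theorem}
If the $\pm1$-connections are dual for a symmetric tensor $g$ on $\M_\varphi$,
then $g$ is a constant multiple of the BKM metric.
\label{infinite}
\end{theorem}
\begin{proof}
By (\ref{duality-infinite}), $TX=X'$ defines a linear map of $\A/\R\one$ with
$g_\omega(X,Y)=\langle TX,Y\rangle_\omega$. It satisfies (\ref{symmetry}) on
$\M_\varphi$. If $X_n\to0$ and $TX_n\to W$, then
$\langle W,W\rangle_\varphi=\lim\langle X_n,TW\rangle_\varphi=0$. So $T$ is
bounded, by the closed graph theorem.

We claim that (\ref{symmetry}) holds at every faithful normal state $\psi$. The
vectors $a\xi_\varphi$, with $a$ in the commutant of $\N$, are dense, and they
define functionals bounded above by $\|a\|^2\varphi$. Normalising these, mixing
them with a small amount of $\varphi$ and using (ii), we find
$\psi_n\in\M_\varphi$ converging to $\psi$ in norm. Put
$S_n=\one+\Delta_{\psi_n}^{1/2}$ and $S=\one+\Delta_\psi^{1/2}$. By (iii), for
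every $X\in\N$,
\[S_nX\xi_{\psi_n}=X\xi_{\psi_n}+JX^*\xi_{\psi_n}\longrightarrow SX\xi_\psi .\]
Since $\|S_n^{-1}\|\leq1$ and $S\N\xi_\psi$ is dense, it follows that
$S_n^{-1}\to S^{-1}$ strongly. By the spectral theorem,
\[\int_0^1\|\Delta_\psi^{\lambda/2}X\xi_\psi\|^2d\lambda=
\left(SX\xi_\psi,\,b(S^{-1})SX\xi_\psi\right),\qquad
b(v)=\int_0^1v^{2-2\lambda}(1-v)^{2\lambda}d\lambda,\]
and similarly for $\psi_n$. As $b$ is continuous on $[0,1]$, we have
$b(S_n^{-1})\to b(S^{-1})$ strongly. Hence
$\langle X,X\rangle_{\psi_n}\to\langle X,X\rangle_\psi$ for all $X\in\A$, and the
claim follows by polarisation.

We can now follow the proof of theorem~\ref{unique}. Let $P_1\neq0,\one$ be a
projection in $\N$, and put $P_0=\one-P_1$ and
$\varphi_i(Y)=\varphi(P_iYP_i)/\varphi(P_i)$. The state
$\psi=t_0\varphi_0+t_1\varphi_1$ is faithful and has $P_1$ in its centraliser, so
(\ref{classical}) holds at $\psi$. Defining $W$ as before, we again get
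$\langle W,W\rangle_\psi=\kappa t_0t_1$.

Let $\chi=(\varphi_0+\varphi_1)/2$ and $d=2t_0P_0+2t_1P_1$. Then
$\psi=\chi(d\,\cdot\,)$, with $d$ in the centraliser of $\chi$. The modular groups
are therefore related by $\sigma^\psi_u=d^{iu}\sigma^\chi_u(\cdot)d^{-iu}$
\cite{PT}. With $W_{ij}=P_iWP_j$, this gives
\[\left(W\xi_\psi,\Delta_\psi^{iu}W\xi_\psi\right)=\psi\left(W\sigma^\psi_u(W)\right)
=\sum_{i,j}2t_j\left(\frac{t_i}{t_j}\right)^{iu}
\left(W_{ij}\xi_\chi,\Delta_\chi^{iu}W_{ij}\xi_\chi\right).\]
This identity between Fourier transforms identifies the spectral measures, so we
may replace the exponent $iu$ by $\lambda\in[0,1]$. We obtain (\ref{blowup}) with
$w_{ij}(\lambda)=2\|\Delta_\chi^{\lambda/2}W_{ij}\xi_\chi\|^2$, which is strictly
positive unless $W_{ij}=0$.

As before, $W=0$, and $TX\in\R X$ for every $X$ with finite spectrum. Such
elements are norm dense in $\A$ and $T$ is bounded, so $TX\in\R X$ for all $X$.
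Hence $T$ is a scalar.
\end{proof}

For commutative $\N$, this characterises the Fisher metric on an arbitrary
probability space without any use of Markov maps.

\section{Discussion}

Theorem~\ref{unique} removes monotonicity from the uniqueness theorem of
\cite{GS}, and theorem~\ref{infinite} removes the restriction to finite
dimensions as well. Theorem~\ref{alpha} removes monotonicity from the result of
\cite{Grasselli}, except at $\alpha=0$ on $\widehat\M$, where it cannot be
removed. The theorems of \cite{AN,Jencova2} weaken the other hypothesis: they ask
only that the dual of one connection be torsion-free. The two weakenings cannot
be combined, since for every Hessian metric the dual of the flat connection is
torsion-free.

On curved submanifolds, uniqueness can fail even among monotone metrics, as
Grasselli and Streater suspected. Let $J_x,J_y,J_z$ be the spin one matrices,
with $J_z$ diagonal and $J_x$ real. For $\beta>0$ put
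$\rho_0=e^{\beta J_x}/\Tr e^{\beta J_x}$, and consider the two dimensional torus
\[\rho_\theta=e^{iD}\rho_0e^{-iD},\qquad D=\theta^1J_z+\theta^2J_z^2 .\]
The connections (\ref{connection}) are invariant under translations of $\theta$,
and under transposition, which sends $\theta$ to $-\theta$. Their Christoffel
symbols therefore vanish, and they are dual for every translation invariant
metric. One such metric is the restriction of the Bures metric, which is
monotone. In an eigenbasis of $\rho_0$, the Bures and {\em BKM} metrics divide
$|X^{(-1)}_{ij}|^2$ by the arithmetic and the logarithmic mean of the two
eigenvalues, respectively. The $\theta^1$ direction connects only eigenvalues
with ratio $e^{\pm\beta}$, and the $\theta^2$ direction only those with ratio
$e^{\pm2\beta}$. So the quotient of the two metrics is
$\tanh(\beta/2)/(\beta/2)$ in the first direction and $(\tanh\beta)/\beta$ in the
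second, and they are not proportional. This family is irreducible, since it
contains the normalisations of $e^{\beta J_x}$ and $e^{\beta J_y}$, and $N=3$ is
prime. Hence corollary~\ref{irreducible} does not extend to curved families.

Theorem~\ref{factorisation} does not extend to unbounded operators either. For a
canonical pair $q,p$ and $H=-(p^2+q^2)/2$, the trace of $e^{H+sq+tp}$ is a
constant times $e^{(s^2+t^2)/2}$, although $q$ and $p$ do not commute.

Finally, theorem~\ref{infinite} concerns bounded perturbations, and the
boundedness of $X'$ is part of the definition (\ref{duality-infinite}). We have
not treated the larger manifolds modelled on quantum Orlicz spaces
\cite{Jencova3}, on which $X'$ could be unbounded.

\begin{thebibliography}{99}

\bibitem{AN} S.-I. Amari and H. Nagaoka, {\bf Methods of Information Geometry},
{\em Translations of Mathematical Monographs}, {\bf 191}, American Mathematical
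Society, Providence, 2000.

\bibitem{Araki1} H. Araki, {\em Relative Hamiltonian for Faithful Normal States
of a von Neumann Algebra}, Publ. RIMS, {\bf 9}, 165-209, 1973.

\bibitem{Araki2} H. Araki, {\em Some Properties of Modular Conjugation Operator
of von Neumann Algebras and a Non-commutative Radon-Nikodym Theorem with a Chain
Rule}, Pacific J. Math., {\bf 50}, 309-354, 1974.

\bibitem{Chentsov} N. N. \v{C}encov, {\bf Statistical Decision Rules and Optimal
Inference}, {\em Translations of Mathematical Monographs}, {\bf 53}, American
Mathematical Society, Providence, 1982.

\bibitem{deRham} G. de Rham, {\em Sur la r\'eductibilit\'e d'un espace de
Riemann}, Comment. Math. Helv., {\bf 26}, 328-344, 1952.

\bibitem{Grasselli} M. R. Grasselli, {\em Duality, Monotonicity and the
Wigner-Yanase-Dyson Metrics}, Inf. Dim. Analysis, Quant. Prob. and Rel. Top.,
{\bf 7}, 215-232, 2004, math-ph/0212022.

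\bibitem{GS} M. R. Grasselli and R. F. Streater, {\em On the Uniqueness of the
Chentsov Metric in Quantum Information Geometry}, Inf. Dim. Analysis, Quant.
Prob. and Rel. Top., {\bf 4}, 173-182, 2001, math-ph/0006030.

\bibitem{HP} H. Hasegawa and D. Petz, {\em Non-commutative Extension of
Information Geometry II}, in {\bf Quantum Communication, Computing, and
Measurement}, Plenum Press, 109-118, 1997.

\bibitem{Henrici} P. Henrici, {\em Bounds for Iterates, Inverses, Spectral
Variation and Fields of Values of Non-normal Matrices}, Numer. Math., {\bf 4},
24-40, 1962.

\bibitem{Jencova1} A. Jen\v{c}ov\'a, {\em Geometry of Quantum States: Dual
Connections and Divergence Functions}, Rep. Math. Phys., {\bf 47}, 121-138, 2001.

\bibitem{Jencova2} A. Jen\v{c}ov\'a, {\em Flat Connections and
Wigner-Yanase-Dyson Metrics}, Rep. Math. Phys., {\bf 52}, 331-351, 2003,
math-ph/0307057.

\bibitem{Jencova3} A. Jen\v{c}ov\'a, {\em A Construction of a Nonparametric
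Quantum Information Manifold}, J. Funct. Anal., {\bf 239}, 1-20, 2006,
math-ph/0511065.

\bibitem{Kato} T. Kato, {\bf Perturbation Theory for Linear Operators}, second
edition, Springer-Verlag, Berlin, 1976.

\bibitem{MT} T. S. Motzkin and O. Taussky, {\em Pairs of Matrices with Property
L}, Trans. Amer. Math. Soc., {\bf 73}, 108-114, 1952.

\bibitem{Naudts} J. Naudts, {\em Exponential Arcs in Manifolds of Quantum
States}, arXiv:2209.12761.

\bibitem{OP} M. Ohya and D. Petz, {\bf Quantum Entropy and Its Use},
Springer-Verlag, Berlin, 1993.

\bibitem{PT} G. K. Pedersen and M. Takesaki, {\em The Radon-Nikodym Theorem for
von Neumann Algebras}, Acta Math., {\bf 130}, 53-87, 1973.

\bibitem{Petz} D. Petz, {\em Monotone Metrics on Matrix Spaces}, Lin. Alg. Appl.,
{\bf 244}, 81-96, 1996.

\end{thebibliography}
\end{document}
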